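\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\begin{center}
{\Large\bf The Kakinuma model for interfacial gravity waves:\\
well-posedness at the optimal regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duch\^ene and Iguchi solved the initial value problem for the Kakinuma model in $H^m(\R^n)$, for integers $m>\frac n2+1$, under a stability condition, non-cavitation and compatibility conditions. Under the same conditions we prove well-posedness in $H^s$, with continuous dependence on the data, for $s>\frac32$ if $n=1$, for $s>\frac74$ if $n=2$, and for $s>\frac n2+\frac23$ if $n\geq3$. In the physical dimensions $n=1,2$ these exponents cannot be lowered. We also show that generic data which strictly violate the stability condition produce no solution. The main step is a Strichartz estimate without loss of derivatives for a wave equation whose coefficients are determined by elliptic equations.
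\end{abstract}

\section{Introduction}
Two layers of incompressible, inviscid and irrotational water, with densities $\rho_1$ above and $\rho_2$ below, fill the region of $\R^{n+1}$ between a rigid lid $z=h_1$ and a bottom $z=-h_2+b(\bm x)$. They move under a gravity $g$ and are separated by an interface $z=\zeta(\bm x,t)$ without tension. The equations of motion derive from a Lagrangian of the type found by J.~C.~Luke~\cite{Luke}. T.~Kakinuma~\cite{Kak}, extending a method of M.~Isobe~\cite{Iso}, obtained a model by inserting finite expansions of the velocity potentials into this Lagrangian. We use the expansions
\begin{equation}\label{pot}
\Phi_1=\sum_{i=0}^N(h_1-z)^{2i}\phi_{1,i}(\bm x,t),\qquad
\Phi_2=\sum_{i=0}^{N^*}(z+h_2-b(\bm x))^{p_i}\phi_{2,i}(\bm x,t),
\end{equation}
with integers $0=p_0<p_1<\dots<p_{N^*}$.

Although the full equations suffer from the Kelvin--Helmholtz instability, V.~Duch\^ene and T.~Iguchi~\cite{DI1} found that the model has a nontrivial stability domain. In that domain they constructed local solutions in $H^m$ for integers $m>\frac n2+1$, that is, in $H^2$ for $n=1$ and in $H^3$ for $n=2$. In~\cite{DI2} they made the existence time uniform in the shallow water regime. Earlier results are due to R.~Nemoto and T.~Iguchi~\cite{NI} for a single layer, and to D.~Bresch and M.~Renardy~\cite{BR} for $N=N^*=0$, where the model is the two-layer shallow water system. These works rest on energy estimates, and we know of no result for the model below the exponent $\frac n2+1$.

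In this paper we prove well-posedness in $H^s$ for $s>s_n$, where
\begin{equation}\label{sn}
s_1=\frac32,\qquad s_2=\frac74,\qquad s_n=\frac n2+\frac23\quad(n\geq3).
\end{equation}
We also prove that $s_1$ and $s_2$ are optimal, and that the stability condition is necessary apart from its borderline case.

For quasilinear wave equations, the exponent $\frac n2+1$ was lowered by H.~Bahouri and J.-Y.~Chemin~\cite{BC}, D.~Tataru~\cite{Tat}, and S.~Klainerman and I.~Rodnianski~\cite{KR}. The sharp exponent $\frac74$ in two dimensions is due to H.~F.~Smith and D.~Tataru~\cite{ST}; see H.~Zhang~\cite{Zha} for compressible flows. Their theorem does not apply here. The elevation $\zeta$ does satisfy a wave equation, but its coefficients are recovered from $\zeta$ by solving an elliptic system, so the problem is nonlocal.

We therefore prove a Strichartz estimate under purely pointwise hypotheses on the coefficients (Proposition~\ref{prop:Str}). The strategy is that of~\cite{ST}. The curvature of the wave fronts is controlled by a Riccati equation, as in~\cite{KR,ST}, solutions are approximated by curved wave packets, which go back to~\cite{Smi,ST}, and dispersion follows from counting overlaps. We depart from~\cite{ST} in the orthogonality of the packets, which is obtained there from Sobolev estimates on characteristic surfaces. Here each packet is bent slightly, so that the only rough factors in its error are functions common to all packets.

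The data in our ill-posedness proof are concentrated as in the counterexample of H.~Lindblad~\cite{Lin}; see G.~Ohlmann~\cite{Ohl} and X.~An, H.~Chen and S.~Yin~\cite{ACY} for two dimensions. In place of the finite speed of propagation we use the relative entropy method of C.~M.~Dafermos~\cite{Daf} and R.~J.~DiPerna~\cite{DiP}.

The paper is organized as follows. Section~\ref{s:main} states the results. Section~\ref{s:op} reduces the model to a wave equation coupled with elliptic equations. Section~\ref{s:Str} proves the Strichartz estimate, Section~\ref{s:con} the well-posedness, and Section~\ref{s:ill} the two ill-posedness theorems.

\medskip\noindent{\bf Notation}.
We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\R^n)$ and $|\cdot|_\sigma$ for that of the H\"older--Zygmund space $C^\sigma$. We put $\partial=(\partial_t,\nabla)$ and $\partial_0=\partial_t$. Repeated indices are summed, over $0,\dots,n$ for $\alpha$ and over $1,\dots,n$ for Latin coordinate indices. The spectrum of a function is the support of its Fourier transform in $\bm x$. For dyadic $\lambda\geq1$, $P_\lambda$ are the Littlewood--Paley projections, with spectrum in $\{\lambda/2\leq|\bm\xi|\leq2\lambda\}$ when $\lambda\geq2$, and $S_\lambda=\sum_{\mu\leq\lambda}P_\mu$. The paraproduct is denoted by $T_{f_1}f_2$. For these tools see~\cite[Chapter 2]{BCD}.

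\section{Kakinuma model and main results}\label{s:main}
Fix positive constants $g,\rho_1,\rho_2,h_1,h_2$ and put $g_*=(\rho_2-\rho_1)g$, $H_1=h_1-\zeta$ and $H_2=h_2+\zeta-b$. Let $\bm\phi_k=(\phi_{k,i})_i$ and $\bm\phi=(\bm\phi_1,\bm\phi_2)$. A prime on such a vector deletes the components $(1,0)$ and $(2,0)$. We call
\[
U=(\zeta,\nabla\bm\phi,\bm\phi')
\]
the state, and regard $\phi_{1,0},\phi_{2,0}$ modulo functions of $t$. The energy density
\[
e=\frac{\rho_1}2\int_\zeta^{h_1}|\nabla_{\bm x,z}\Phi_1|^2\dd z+\frac{\rho_2}2\int_{-h_2+b}^\zeta|\nabla_{\bm x,z}\Phi_2|^2\dd z+\frac12g_*\zeta^2
\]
is a polynomial in $(U,b,\nabla b)$. Let $L\bm\phi=\partial_{\bm\phi}e-\partial_j(\partial_{\partial_j\bm\phi}e)$, which defines a symmetric linear operator $L=L(\zeta,b)$, and let
\[
\bm l_1=(1,H_1^2,\dots,H_1^{2N})^{\rm T},\quad \bm l_2=(1,H_2^{p_1},\dots,H_2^{p_{N^*}})^{\rm T},\quad \bm l=(-\rho_1\bm l_1,\rho_2\bm l_2).
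\]
The Kakinuma model is (see~\cite[Section 8]{DI1})
\begin{equation}\label{K}
\bm l\,\partial_t\zeta=L\bm\phi,\qquad \bm l\cdot\partial_t\bm\phi+\partial_\zeta e=0 .
\end{equation}
A state is \emph{admissible} if $\inf H_1,\inf H_2>0$ and $L\bm\phi=\bm l\eta$ for some scalar function $\eta$. The latter relation is equivalent to the compatibility conditions of~\cite{DI1}. For $s>\max\{1,\frac n2\}$, an \emph{$H^s$-solution} on $[0,T]$ is a solution of~\eqref{K} with $\inf H_1,\inf H_2>0$ and $U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$.

Put $A_k=\int_0^{H_k}\bm l_k(z)\bm l_k(z)^{\rm T}\dd z$ and $A=\mathrm{diag}(\rho_1A_1,\rho_2A_2)$. By homogeneity $\bm l_k\cdot A_k^{-1}\bm l_k=1/(\alpha_kH_k)$ with constants $\alpha_k>0$. With $\bm u_k=\nabla\Phi_k|_{z=\zeta}$, the stability condition of~\cite{DI1} is $\inf\mathfrak a>0$, where
\[
\mathfrak a=a-\frac{\rho_1\rho_2}{\rho_1H_2\alpha_2+\rho_2H_1\alpha_1}|\bm u_2-\bm u_1|^2,\qquad a=\partial_\zeta\bm l\cdot\partial_t\bm\phi+\partial_\zeta^2e .
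\]
By Lemma~\ref{lem:G} below, $\mathfrak a$ is determined by $U$ and $b$. Throughout, $m>\frac n2+1$ is an integer. We use the existence part of~\cite[Theorem 2.1]{DI1}.

\begin{theorem}[Duch\^ene--Iguchi]\label{th:DI}
For $c_0,M_0>0$ there is $T>0$ such that every admissible $U_{(0)}$ with $\|U_{(0)}\|_m+\|b\|_{W^{m+2,\infty}}\leq M_0$ and $H_1,H_2,\mathfrak a\geq c_0$ is the initial state of an $H^m$-solution on $[0,T]$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{th:WP}
Let $s_n<s<m$ and $c_0,M_0>0$. There exist $T,C,\delta>0$ and $r>2$, with $r=4$ if $n\leq2$, such that the following holds for every $b$ and every admissible $U_{(0)}$ with
\begin{equation}\label{data}
\|U_{(0)}\|_s+\|b\|_{W^{m+2,\infty}}\leq M_0,\qquad H_1,H_2,\mathfrak a\geq c_0 .
\end{equation}
\begin{enumerate}
\item[(i)] There is an $H^s$-solution on $[0,T]$ with initial state $U_{(0)}$ and $\sup_t\|U\|_s+\|\partial\zeta\|_{L^rC^\delta}\leq C$. It is unique among the $H^s$-solutions with $\partial\zeta\in L^rC^{\delta'}$ for some $\delta'>0$.
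\item[(ii)] If $U_{(0)}\in H^m$, it is an $H^m$-solution on the same interval.
\item[(iii)] For fixed $b$, the map $U_{(0)}\mapsto U$ is continuous from $H^s$ to $C([0,T];H^s)$, and two solutions satisfy $\sup_t\|U-\tilde U\|_{1/2}\leq C\|U_{(0)}-\tilde U_{(0)}\|_{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}{\rm
For $s>\frac n2+1$ the extra condition in (i) holds for every $H^s$-solution. For $n=2$ and $s<2$ the interface may have unbounded slope.}
\end{remark}

The next two theorems show that the hypotheses are sharp.

\begin{theorem}\label{th:IP}
Let $n=1$ and $\frac54<s\leq\frac32$, or $n=2$ and $\frac54<s<\frac74$. Let $\rho_2>\rho_1$, and let $b<h_2$ be a constant such that
\begin{equation}\label{GNL}
\frac{\rho_1(1+\alpha_1)}{\alpha_1^2h_1^2}\neq\frac{\rho_2(1+\alpha_2)}{\alpha_2^2(h_2-b)^2}.
\end{equation}
For every $R\geq1$ there is an admissible $U_{(0)}\in H^\infty$ with $\|U_{(0)}\|_s\leq1/R$ which is not the initial state of any $H^s$-solution on $[0,1/R]$ with $\sup_t\|U\|_s\leq R$.
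\end{theorem}

\begin{theorem}\label{th:KH}
Let $s_n<s<m$ and $b\in W^{m+2,\infty}$. In the set of admissible states in $H^s$ with $\inf\mathfrak a<0$, the initial states of $H^s$-solutions form a meager subset. In particular, the states which produce no solution on any time interval are dense in that set.
\end{theorem}

\begin{remark}{\rm
Condition~\eqref{GNL} excludes a single depth, and for large $R$ the data of Theorem~\ref{th:IP} satisfy~\eqref{data} with constants independent of $R$. The endpoint $s=\frac74$ for $n=2$ and the borderline case $\inf\mathfrak a=0$ are not settled here. We do not claim that $s_n$ is optimal for $n\geq3$.}
\end{remark}

\section{Analysis of the constraints}\label{s:op}
We constantly use the product rule
\begin{equation}\label{prod}
\|f_1f_2\|_\tau\lesssim\|f_1\|_{\tau_1}\|f_2\|_{\tau_2}\quad\text{if}\quad\tau_1+\tau_2>0,\quad\tau\leq\min\{\tau_1,\tau_2\},\quad\tau<\tau_1+\tau_2-\tfrac n2,
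\end{equation}
and the fact that functions in $W^{j,\infty}$ multiply $H^\tau$ for $|\tau|\leq j$. All coefficients below have the form $q(w,b,\nabla b)$, where $w\in H^s$ and $q$ is smooth for $H_1,H_2>0$. After a cut-off we may take $q$ smooth everywhere. Then $q=q^\flat+q^\sharp$, where $q^\flat=q(0,b,\nabla b)\in W^{m+1,\infty}$ and $\|q^\sharp\|_\sigma\leq C(\|w\|_{L^\infty})\|w\|_\sigma$ for $0\leq\sigma\leq m$.

In this section $\max\{1,\frac n2\}<s\leq m$, and all constants depend on upper bounds for $\|U\|_s$ and $\|b\|_{W^{m+2,\infty}}$ and on a positive lower bound for $H_1,H_2$.

\subsection{Elliptic estimates}
Let $\X^\sigma$ be the space with norm $\|\nabla\bm\varphi\|_\sigma+\|\bm\varphi'\|_\sigma$, and $\Z^\sigma=\nabla\cdot H^\sigma$ the space with norm $\||\nabla|^{-1}\eta\|_\sigma$. The dual $\Y^\sigma$ of $\X^{-\sigma}$ consists of the $\bm f$ with $f_{1,0},f_{2,0}\in\Z^\sigma$ and $\bm f'\in H^{\sigma-1}$. The components $(1,0)$ and $(2,0)$ of $L\bm\varphi$ are divergences, and those of $\bm l$ are constants.

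\begin{lemma}\label{lem:ell}
{\rm(i)} For $0\leq\sigma\leq s$, the operator $L:\X^\sigma\to\Y^\sigma$ has a bounded inverse.

{\rm(ii)} For $|\sigma|\leq s-1$, $\bm f\in\Y^\sigma$ and $\nabla f_0\in H^\sigma$, the system
\begin{equation}\label{saddle}
L\bm\varphi-\bm l\theta=\bm f,\qquad\bm l\cdot\bm\varphi=f_0\quad\text{(modulo constants)}
\end{equation}
has a unique solution in $\X^\sigma\times\Z^\sigma$, with norm $\lesssim\|\bm f\|_{\Y^\sigma}+\|\nabla f_0\|_\sigma$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
The powers of $z$ in~\eqref{pot} are linearly independent, so $(L\bm\varphi,\bm\varphi)\simeq\|\bm\varphi\|_{\X^0}^2$, as in~\cite[Lemma 6.1]{DI1}. The Lax--Milgram theorem gives (i) for $\sigma=0$. For (ii) with $\sigma=0$, subtract $f_0/\rho_2$ from $\varphi_{2,0}$ and apply that theorem on the closed subspace $\{\bm l\cdot\bm\varphi=0\}$, whose annihilator is $\bm l\Z^0$.

Let $\sigma>0$ and $0<\epsilon<\min\{1,s-\frac n2\}$. Suppose $\bm\varphi\in\X^\tau$ with $0\leq\tau<\sigma$, and put $\tau'=\min\{\tau+\epsilon,\sigma\}$. Up to coefficients, $L\bm\varphi+A\Delta\bm\varphi$ consists of products of $1$ or $\nabla\zeta$ with $\nabla\bm\varphi$ or $\bm\varphi'$. By~\eqref{prod} it lies in $H^{\tau'-1}$, so that $\bm\varphi\in\X^{\tau'}$ in case (i). In case (ii) we have $\tau'\leq s-1$, and hence also
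\[
\Delta(\bm l\cdot\bm\varphi)-\bm l\cdot\Delta\bm\varphi=2\partial_j\bm l\cdot\partial_j\bm\varphi+\Delta\bm l\cdot\bm\varphi\in H^{\tau'-1}.
\]
The matrix $\left(\begin{smallmatrix}A&\bm l\\\bm l^{\rm T}&0\end{smallmatrix}\right)$ is invertible, so $\Delta\bm\varphi,\theta\in H^{\tau'-1}$. Finitely many steps reach $\sigma$. Negative $\sigma$ in (ii) follows by duality, since~\eqref{saddle} is symmetric up to a sign.
\end{proof}

By (i), the formula $\bm\phi=L^{-1}(\bm l\eta)$ identifies the admissible states in $H^s$ with an open set of pairs $(\zeta,\eta)\in H^s\times\Z^s$. For $s>\frac32$ and $\frac12\leq\tau\leq s$, subtracting two such equations and using~\eqref{prod} gives
\begin{equation}\label{param}
\|U-\tilde U\|_\tau\simeq\|\zeta-\tilde\zeta\|_\tau+\|\eta-\tilde\eta\|_{\Z^\tau}.
\end{equation}

For any state put $\eta=\rho_2^{-1}(L\bm\phi)_{2,0}$, and define $\bm G=\bm G(U)$ and $\theta$ by
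\begin{equation}\label{G}
L\bm G-\bm l\theta=\eta^2\partial_\zeta\bm l-(D_\zeta L[\eta])\bm\phi,\qquad\bm l\cdot\bm G=-\partial_\zeta e,
\end{equation}
where $D_\zeta L[\eta]$ is the derivative of $L$ in the direction $\eta$.

\begin{lemma}\label{lem:G}
The map $U\mapsto\bm G$ is smooth from $H^s$ to $\X^{s-1}$, with bounded derivatives, and every $H^s$-solution satisfies $\partial_t\bm\phi=\bm G$ and $\partial_t^2\zeta=\theta$. If $s>\frac32$ and $\frac12\leq\tau\leq s-1$, then
\begin{equation}\label{GLip}
\|\bm G(U)-\bm G(\tilde U)\|_{\X^{\tau-1}}\lesssim\|U-\tilde U\|_\tau ,
\end{equation}
and along an $H^s$-solution $\bm G$ is $C^1$ in time with values in $\X^{s-2}$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
We have $\eta^2\in H^{s-2}$, $\eta U\in H^{s-1}$ and $\partial_\zeta e\in H^s$. So Lemma~\ref{lem:ell} (ii) applies with $\sigma=s-1$ to~\eqref{G}, whose data and operator are polynomial in $U$. Differentiating the first equation of~\eqref{K} in time gives~\eqref{G} for $(\partial_t\bm\phi,\partial_t^2\zeta)$.

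Now subtract two systems~\eqref{G}, and denote differences by dots. Up to coefficients, the new data are:
\begin{itemize}
\item $\eta\dot\eta$, $\eta^2\dot\zeta$ and $\theta\dot\zeta$, in the primed components. They lie in $H^{\tau-2}$, by~\eqref{prod} and $s+\tau>2$.
\item $U\dot\eta$, $\eta\dot U$, $\dot\zeta\nabla\bm G$ and $\dot\zeta\bm G'$, which lie in $H^{\tau-1}$. They appear under a divergence or in the primed components.
\item $\dot\zeta\bm G'$ and $\dot U$ in the second equation. They lie in $H^\tau$.
\end{itemize}
Lemma~\ref{lem:ell} (ii) with $\sigma=\tau-1$ gives~\eqref{GLip}. The same argument with $\tau=s-1$ shows that the difference quotients of $\bm G$ converge.
\end{proof}

\subsection{A wave equation coupled with elliptic equations}
From now on in this section, $s>\max\{\frac32,\frac{n+1}2\}$ and $U$ is an $H^s$-solution. Put
\[
W=(U,\bm G'),\qquad V=(W,\partial_t\zeta,\nabla U,\nabla\bm G).
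\]
Thus $V$ contains $\nabla W$ and $\partial_tU$, but not $\partial_t\bm G'$. A \emph{coefficient}, written $c$ or $q$, is a function of $(W,b,\nabla b)$ as above. The letter $Q$ denotes any finite sum of terms $\beta qV_i$ and $\beta qV_iV_j$, where $\beta\in W^{m-1,\infty}$ is a polynomial in $\nabla^2b$ and $\nabla^3b$. With $\mu_k=\rho_k/(\alpha_kH_k)$ and $\bm v=\bm u_2-\bm u_1$, let
\[
\bm u=\frac{\mu_1\bm u_1+\mu_2\bm u_2}{\mu_1+\mu_2},\qquad
\gamma=\frac1{\mu_1+\mu_2}\Bigl(a\,\mathrm{Id}-\frac{\mu_1\mu_2}{\mu_1+\mu_2}\bm v\otimes\bm v\Bigr),
\]
\begin{equation}\label{box}
\Box=\partial_t^2+\g^{j\alpha}\partial_j\partial_\alpha,\qquad\g^{j0}=2u^j,\qquad\g^{jk}=u^ju^k-\gamma^{jk}.
\end{equation}
The smallest eigenvalue of $\gamma$ is $\mathfrak a/(\mu_1+\mu_2)$. The next lemma is the nonlinear form of a computation in~\cite[Section 5.1]{DI1}.

\begin{lemma}\label{lem:loc}
We have
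\begin{equation}\label{WE}
\Box\zeta=Q,\qquad\Delta(U,\bm G)=\partial_j(c^{j\alpha}\partial_\alpha\zeta)+Q .
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}.]
Put $D_k=\partial_t+\bm u_k\cdot\nabla$. Expanding the divergence in the first equation of~\eqref{K} gives
\begin{equation}\label{lap}
\Delta\bm\phi_k=(-1)^{k+1}A_k^{-1}\bm l_kD_k\zeta+\bm R_k ,
\end{equation}
where $\bm R_k$ is linear in $(\nabla\bm\phi,\bm\phi')$, with coefficients depending on $\zeta,b,\nabla b$ and affinely on $\nabla^2b$. The left side of the second equation of~\eqref{K} is a polynomial in $(U,\bm G,b,\nabla b)$ that vanishes for $(U,\bm G)=0$. Its derivatives with respect to $\zeta$, $\bm G_k$ and $\partial_j\bm\phi_k$ are $a$, $(-1)^k\rho_k\bm l_k$ and $(-1)^k\rho_ku_k^j\bm l_k$. Applying $\Delta$ to it and using~\eqref{lap}, we get
\[
0=a\Delta\zeta+\sum_k(-1)^k\rho_k\bm l_k\cdot D_k\Delta\bm\phi_k+Q=a\Delta\zeta-\sum_k\mu_kD_k^2\zeta+Q .
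\]
This is $\Box\zeta=Q$. For the second formula, apply $\partial$ to~\eqref{lap} and eliminate $\partial_t^2\zeta$ by the first. Only products $H^s\cdot H^{s-2}$ and $H^{s-1}\cdot H^{s-1}$ occur, so the chain rule is justified by density.
\end{proof}

\begin{lemma}\label{lem:est}
Let $0<\delta<\min\{\frac12,s-\frac{n+1}2\}$ and $\omega(t)=1+|\partial\zeta(t)|_\delta$. Then
\begin{gather}
\|V\|_{s-1}+\|\partial_tW\|_{s-1}+\|Q\|_{s-3/2}\lesssim1,\label{e1}\\
|V|_\delta+|\partial_tW|_\delta\lesssim\omega,\qquad|Q|_\delta\lesssim\omega^2.\label{e2}
\end{gather}
If $U$ is an $H^\sigma$-solution with $s\leq\sigma\leq m$, then
\begin{equation}\label{e3}
\|V\|_{\sigma-1}\lesssim1+\|\partial\zeta\|_{\sigma-1},\qquad\|Q\|_{\sigma-1}\lesssim\omega^2\|V\|_{\sigma-1}.
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}.]
Estimate~\eqref{e1} follows from Lemma~\ref{lem:G} and~\eqref{prod}, and it controls all low frequencies. At high frequencies, \eqref{WE} expresses $\nabla(U,\bm G)$ through multipliers of order $0$ applied to $c\,\partial\zeta$ and of order $-1$ applied to $Q$. Since $c$ is bounded in $C^{1/2}$ and $H^{s-1/2}\subset C^\delta$, we get $|V|_\delta\lesssim\omega$, hence $|Q|_\delta\lesssim\omega^2$.

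Next, $\Delta\partial_t\bm G=\partial_j\partial_t(c^{j\alpha}\partial_\alpha\zeta)+\partial_tQ$. By the wave equation, $\partial_t(c\,\partial\zeta)$ is a sum of terms $\partial_k(q\,\partial\zeta)$ and of terms bounded in $H^{s-3/2}$. Since $\partial_tV$ is bounded in $H^{s-2}$ and $2s>3$, $\partial_tQ$ is bounded in $H^{s-5/2}$. The same argument now gives $|\partial_t\bm G'|_\delta\lesssim\omega$.

Finally, Bony's decomposition and $H^{s-1}\subset C^{-1/2}$ give, for $\tau\geq-1$,
\[
\|f_1f_2\|_\tau\lesssim\min\bigl\{\|f_1\|_{L^\infty}\|f_2\|_\tau,\ \|f_1\|_{s-1}\|f_2\|_{\tau+1/2}\bigr\}+\|f_2\|_{s-1}\|f_1\|_{\tau+1/2}.
\]
Hence $\|c\,\partial\zeta\|_{\sigma-1}+\|Q\|_{\sigma-2}\lesssim\|\partial\zeta\|_{\sigma-1}+\|V\|_{\sigma-3/2}$. Now~\eqref{WE} and interpolation give the first part of~\eqref{e3}. The second is the usual tame product estimate.
\end{proof}

\section{Analysis of the linear wave equation}\label{s:Str}
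In this section $\g$ is a given function with values in a compact set $\mathscr K$ of arrays~\eqref{box} with $\gamma>0$. For $Y=(v,v_1)$ put $\dd Y=(v_1,\nabla v)$ and $\|Y\|=\|\dd Y\|_{L^2}$. We write $\Box v=0$ as $\partial_tY=\mathscr AY$, where $\mathscr AY=(v_1,-\g^{j\alpha}\partial_j(\dd Y)_\alpha)$. The bilinear form
\[
\mathscr E_t(Y,\tilde Y)=\int(v_1+\bm u\cdot\nabla v)(\tilde v_1+\bm u\cdot\nabla\tilde v)+\gamma\nabla v\cdot\nabla\tilde v\ \dd\bm x
\]
defines a norm equivalent to $\|Y\|$. If $\partial_t\tilde Y=\mathscr A\tilde Y$, integration by parts gives
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\mathscr E_t(Y,\tilde Y)=\mathscr E_t\bigl((\partial_t-\mathscr A)Y,\tilde Y\bigr)+O\bigl(\|\partial\g\|_{L^\infty}\|Y\|\|\tilde Y\|\bigr).
\end{equation}
Let $P$ be a smooth cut-off at frequency $\lambda$, equal to $1$ for $\lambda/3\leq|\bm\xi|\leq3\lambda$ and supported in $\lambda/4\leq|\bm\xi|\leq4\lambda$.

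\begin{proposition}\label{prop:Str}
Let $n=2$ and $K>0$. There exist $\epsilon_0,C>0$, depending only on $\mathscr K$ and $K$, with the following property. Let $\lambda>0$ and let $I$ be a compact interval. Let $\g$, $c=(c^{l\alpha})$ and a spatial Hessian matrix $Z=(Z_{kl})$ have spectra in $\{|\bm\xi|\leq\lambda/100\}$, with $\g,c,\partial Z\in C^1(I;L^\infty)$ and $|c|\leq K$. Suppose that
\begin{equation}\label{hyp}
|\partial\g|+|\partial c|+|\partial Z|\leq\omega(t),\qquad
|\Box Z|+|\partial_j\partial_k\g-c^{l\alpha}\partial_j\partial_\alpha Z_{kl}|\leq\omega(t)^2
\end{equation}
for a function $\omega$ with $|I|^{3/4}\|\omega\|_{L^4(I)}\leq\epsilon_0$. Then every solution of $\partial_tY=\mathscr AY$ satisfies
\[
\|P\,\dd Y\|_{L^4(I;L^\infty)}\leq C\lambda^{3/4}\|Y(t_0)\|\qquad(t_0\in I).
\]
\end{proposition}

The statement is invariant under dilations of $(t,\bm x)$. So we may assume $|I|=\epsilon$ and $\epsilon_0=\epsilon^2$, where the small constant $\epsilon$ will be fixed at the end; implicit constants do not depend on it. Then $\omega\leq\epsilon$ at some time, which we call $0$. With $\bo=1+\omega$ we have
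\begin{equation}\label{small}
\omega(0)\leq\epsilon,\qquad\int_I\bo^4\dd t\lesssim\epsilon .
\end{equation}
By~\eqref{energy} the norms $\|Y(t)\|$ are all comparable, so we may take $t_0=0$. By Bernstein's inequality we may assume $\lambda\geq\epsilon^{-2}$.

\subsection{Wave fronts}
Write $\bm x=(y,z)$. For a fixed sign put $\cH(\g,p)=\bm u\cdot\bm\xi\pm(\gamma\bm\xi\cdot\bm\xi)^{1/2}$ with $\bm\xi=(-p,1)$. For bounded $p$, the derivative $\cH_{pp}$ has a fixed sign and $|\cH_{pp}|\simeq1$. Let $\mathsf G$ be the symmetric bilinear form given by the symbol of $\Box$. The covectors $\mathsf n=(-\cH,-p,1)$ and $\mathsf m=-\partial_p\mathsf n=(\cH_p,1,0)$ satisfy
\begin{equation}\label{null}
\mathsf G(\mathsf n,\mathsf n)=\mathsf G(\mathsf n,\mathsf m)=0 .
\end{equation}
A \emph{front} is a solution $\psi(t,y)$ of
\[
\psi_t=\cH(\g^\psi,\psi_y),\qquad\psi(0,y)=d+p_0y,\qquad d\in\R,\quad|p_0|\leq2,
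\]
where $f^\psi(t,y)=f(t,y,\psi(t,y))$. Put $p=\psi_y$, $\mathsf V=-\cH_p(\g^\psi,p)$ and $\cD=\partial_t+\mathsf V\partial_y$. The integral curves of $\cD$ are the \emph{rays}.

\begin{lemma}\label{lem:front}
Every front exists on $I\times\R$ and satisfies $|p|\leq\frac52$ and
\[
\psi_{yy}=\Gamma+\varrho,\qquad|\varrho|\lesssim\epsilon,\qquad|\cD\varrho|\lesssim\bo^2 .
\]
Here $\Gamma$ and $\cD p$ are linear combinations of components of $(\partial Z)^\psi$ and $(\partial\g)^\psi$, with coefficients that are smooth functions of $(\g^\psi,c^\psi,p)$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
By the method of characteristics, it suffices to prove the bounds a priori. Let $\mathsf E=(0,1,p)$ and $\mathsf L=(1,\mathsf V,\cH+p\mathsf V)$, so that $\partial_yf^\psi=(\mathsf Ef)^\psi$ and $\cD f^\psi=(\mathsf Lf)^\psi$. Differentiating the equation gives $\cD p=\cH_\g\cdot(\mathsf E\g)^\psi$, hence $|p|\leq\frac52$. Differentiating again, and writing $\partial^2f$ for the Hessian form,
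\[
\cD\psi_{yy}=\cH_\g\cdot\partial^2\g(\mathsf E,\mathsf E)+O\bigl((\omega+|\psi_{yy}|)^2\bigr).
\]
The basis dual to $(\mathsf L,\mathsf E,\partial_z)$ is $(\dd t,\mathsf m,\mathsf n)$. By~\eqref{null}, $\Box f=\mathsf G(\mathsf m,\mathsf m)\partial^2f(\mathsf E,\mathsf E)+\partial^2f(\mathsf L,\mathsf N)$ for a vector $\mathsf N$ depending smoothly on $(\g,p)$. Also $\mathsf G(\mathsf m,\mathsf m)\neq0$, because $\mathsf G$ is nondegenerate. So by~\eqref{hyp}, $\partial^2Z(\mathsf E,\mathsf E)$ is a combination of the $\cD(\partial Z)^\psi$ up to $O(\omega^2)$.

Since $Z$ is a Hessian and $\partial_t=\mathsf L-\mathsf L^i\partial_i$,
\[
\mathsf E^j\mathsf E^k\partial_j\partial_iZ_{kl}=\partial^2Z_{il}(\mathsf E,\mathsf E),\qquad
\mathsf E^j\mathsf E^k\partial_j\partial_tZ_{kl}=\mathsf E^k\partial^2Z_{kl}(\mathsf L,\mathsf E)-\mathsf L^i\partial^2Z_{il}(\mathsf E,\mathsf E).
\]
By~\eqref{hyp} again, $\cH_\g\cdot\partial^2\g(\mathsf E,\mathsf E)$ is such a combination too. Its coefficients have $\cD$-derivatives $O(\omega)$, so it equals $\cD\Gamma+O(\omega^2)$ with $\Gamma$ as stated. Thus $\varrho=\psi_{yy}-\Gamma$ satisfies $|\cD\varrho|\lesssim(\omega+|\varrho|)^2$ and $|\varrho(0)|\lesssim\epsilon$. We conclude by~\eqref{small}.
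\end{proof}

In particular $|\mathsf V_y|\lesssim\bo$, so the flow of $\cD$ is uniformly bi-Lipschitz in $y$.

For $\p=(y_0,z_0,p_0)\in\R^2\times[-2,2]$, let $\psi$ be the front with $d=z_0-p_0y_0$ and let $y_*(t)$ be its ray from $y_0$. Let $z_*(t)$ and $p_*(t)$ be the values of $\psi$ and $p$ on that ray. The triple $(y_*,z_*,p_*)$ follows the vector field $(-\cH_p,\cH-p\cH_p,\cH_\g\cdot\mathsf E\g)$, whose divergence is $2\cH_\g\cdot\partial_z\g=O(\omega)$. Hence
\begin{equation}\label{Jac}
\p\mapsto(y_*,z_*,p_*)(t)\quad\text{is injective, with Jacobian }\simeq1 .
\end{equation}
Let $\mathscr S_\p$ be the slab $\{|y-y_*(t)|\leq\lambda^{-1/2},\ |z-\psi(t,y)|\leq\lambda^{-1}\}$.

\begin{lemma}\label{lem:disp}
We have $\bigl\|\int|F(\p)|\,1_{\mathscr S_\p}\dd\p\bigr\|_{L^4L^\infty}\lesssim\lambda^{-1}\|F\|_{L^2}$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
Linearize the supremum along a measurable curve $\bm x(t)$, and use the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality. It then suffices to show that the set of $\p$ whose slab contains two given points $(t_i,y_i,z_i)$, $i=1,2$, has measure $\lesssim\lambda^{-2}|t_1-t_2|^{-1/2}$. We use the coordinates $(y_0,d,p_0)$.

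The derivative $\dot\psi$ of a front with respect to a parameter solves $\cD\dot\psi=(\cH_\g\cdot\partial_z\g)\dot\psi$. In particular $\partial_d\psi\simeq1$, so there is a unique $d(p_0)$ for which the front passes through the first point. For fixed $p_0$, the first point confines $d$ to within $O(\lambda^{-1})$ of $d(p_0)$. For fixed $(p_0,d)$, it confines $y_0$ to an interval of length $O(\lambda^{-1/2})$. The second point then forces $|\Theta(p_0)|\lesssim\lambda^{-1}$, where $\Theta(p_0)=\psi(t_2,y_2)-z_2$ for the front with $d=d(p_0)$.

For this family of fronts let $\dot\psi$ be the derivative in $p_0$, and let $\bar y(t)$ be the ray with $\bar y(t_1)=y_1$. We have $\dot\psi(0,y)=y+d'(p_0)$ and $\dot\psi(t_1,y_1)=0$. So $\dot\psi$ vanishes on $\bar y$, and $\dot\psi(t,y)/(y-\bar y(t))\simeq1$. Differentiating the equation of the ray, $J=\partial_{p_0}\bar y$ satisfies
\[
J'=\mathsf V_yJ-\cH_{pp}\dot\psi_y,\qquad J(t_1)=0,
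\]
with $\dot\psi_y\simeq1$ on the ray. Thus $J(t_2)$ has a fixed sign and $|J(t_2)|\simeq|t_1-t_2|$.

It follows that $\Theta'$ is a positive factor $\simeq1$ times the monotone function $y_2-\bar y(t_2)$ of $p_0$. For any $\ell>0$, outside an interval of length $O(\ell)$ we have $|\Theta'|\geq\ell|t_1-t_2|$. The set where $|\Theta|\lesssim\lambda^{-1}$ therefore has measure $\lesssim\ell+(\lambda\ell|t_1-t_2|)^{-1}$. Choose $\ell=(\lambda|t_1-t_2|)^{-1/2}$.
\end{proof}

\subsection{Wave packets}
At a fixed time, a family $k=(k_\p)$ has \emph{size $B$} if, on $\mathscr S_\p$,
\[
|k|\lesssim B,\qquad|(\partial_y+p_*\partial_z)k|\lesssim\bo\lambda^{1/2}B .
\]
Sizes multiply under products. A family has \emph{weight $B$} if it is a finite sum, or an average, of terms of two kinds:
\begin{itemize}
\item a family of size $B$;
\item a product $\Omega(t,y,z')k$, where $\Omega$ is a component of $\partial\g$ or $\partial Z$, $k$ has size $B/\bo$, and $z'=z'_\p(t,y,z)$ is such that $\lambda(z'-z)$ has size $1$.
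\end{itemize}
For example $\Gamma$ has weight $\bo$, with $z'=\psi$. We have no such information on $\varrho$, and the packets are designed to remove it.

\begin{lemma}\label{lem:orth}
Let $(w_\p)$ have weight $B$, each term being compactly supported in the interior of the slab. Let $P''$ be a bounded multiplier supported in $|\bm\xi|\geq\lambda/12$. Then
\[
\Bigl\|P''\int F(\p)w_\p\dd\p\Bigr\|_{L^2}\lesssim\bo^2B\lambda^{-7/4}\|F\|_{L^2}.
\]
\end{lemma}

\begin{proof}[{\bf Proof}.]
Let $k$ have size $B$, and let $f$ have spectrum in $|\bm\xi|\geq\lambda/20$. Put $f_p=(1+\lambda^{-1/2}(\partial_y+p\partial_z))^{-1}f$. Since $|\psi_{yy}|\lesssim\bo$, the slab lies in the parallelogram
\[
\Pi=\{|y-y_*|\leq\lambda^{-1/2},\ |z-z_*-p_*(y-y_*)|\leq C\bo\lambda^{-1}\}.
\]
An integration by parts gives $|(f,k_\p)|^2\lesssim\bo^2B^2|\Pi|\,\|f_{p_*}\|_{L^2(\Pi)}^2$. By~\eqref{Jac}, Fubini's theorem and Plancherel's theorem,
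\[
\int|(f,k_\p)|^2\dd\p\lesssim\bo^2B^2|\Pi|^2\int|\hat f(\bm\xi)|^2\int_{|p|\leq5/2}\frac{\dd p\,\dd\bm\xi}{1+\lambda^{-1}(\xi_1+p\xi_2)^2}\lesssim\bo^4B^2\lambda^{-7/2}\|f\|_{L^2}^2 .
\]
By duality this treats terms of the first kind.

For the second kind, the spectral hypothesis gives a Schwartz function $\chi$ such that
\[
\Omega(t,y,z')=\int\Omega(t,y,z+\sigma/\lambda)\,\chi(\lambda(z'-z)-\sigma)\,\dd\sigma .
\]
The last factor has size $(1+\sigma^2)^{-1}$. The first is bounded by $\omega$ and independent of $\p$. Multiplying by it a test function with spectrum in $|\bm\xi|\geq\lambda/12$ leaves the spectrum in $|\bm\xi|\geq\lambda/20$. So the previous estimate applies for each $\sigma$.
\end{proof}

Define $\kappa(t,y)$ by $\kappa_{yy}=-\varrho$ and $\kappa=\kappa_y=0$ at $y=y_*(t)$. Put $\tilde\psi=\psi+\kappa$ and $\tilde p=\tilde\psi_y$, so that $\tilde p_y=\Gamma$. Then $\lambda\kappa$ and $\lambda^{1/2}\kappa_y$ have size $\epsilon$. Both $\cD\kappa_y$ and $\cD\kappa$ vanish at $y_*$, and
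\[
\partial_y\cD\kappa_y=-\cD\varrho-\mathsf V_y\varrho,\qquad\partial_y\cD\kappa=\cD\kappa_y+\mathsf V_y\kappa_y .
\]
Hence
\begin{equation}\label{kappa}
\lambda^{1/2}\cD\kappa_y\ \text{ and }\ \lambda\cD\kappa\ \text{ have size }\bo^2 .
\end{equation}
Fix a smooth $\Psi\geq0$, not identically zero, supported in $[-\frac1{10},\frac1{10}]^2$. Denote its partial derivatives by subscripts, and put
\[
w=\Psi\bigl(\lambda^{1/2}(y-y_*),\lambda(z-\tilde\psi)\bigr),\qquad w_\alpha=\lambda\mathsf n_\alpha\Psi_2+\lambda^{1/2}\mathsf m_\alpha\Psi_1 .
\]
Here $\mathsf n,\mathsf m$ are evaluated at $(\g(t,\bm x),\tilde p(t,y))$. The packet is $Y_\p=(w,w_0)$, and it is supported in the interior of $\mathscr S_\p$. Both arguments of $\Psi$ have size $1$, and so do smooth functions of $\g,\g^\psi,c^\psi,p,\tilde p$. Since $w_j=\partial_jw$ for $j=1,2$, the family $\dd Y_\p$ has size $\lambda$.

\begin{lemma}\label{lem:err}
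We have $(\partial_t-\mathscr A)Y_\p=(f_0,\lambda f_1)$, where $f_0$ and $f_1$ have weight $\bo^2$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
For any profile $\Psi$ we have $\partial_t\Psi=\lambda\mathsf n_0\Psi_2+\lambda^{1/2}\mathsf m_0\Psi_1+e_1\Psi_1+e_2\Psi_2$, where
\[
e_1=\lambda^{1/2}\bigl(\cH_p(\g(t,y_*,z_*),p_*)-\cH_p(\g,\tilde p)\bigr),\qquad e_2=\lambda\bigl(\cH(\g,\tilde p)-\tilde\psi_t\bigr).
\]
The factor $e_1$ has size $\bo$. Since $\kappa_t=\cD\kappa+\cH_p(\g^\psi,p)\kappa_y$,
\[
e_2=\lambda\bigl[\cH(\g,\tilde p)-\cH(\g^\psi,\tilde p)\bigr]+\lambda\bigl[\cH(\g^\psi,p+\kappa_y)-\cH(\g^\psi,p)-\cH_p(\g^\psi,p)\kappa_y\bigr]-\lambda\cD\kappa .
\]
The first term is $\lambda(z-\psi)$ times the average of $\cH_\g\cdot\partial_z\g$ over $z'$ between $\psi$ and $z$, so it has weight $\bo$. The second is $\lambda\kappa_y^2$ times a factor of size $1$. The third has size $\bo^2$ by~\eqref{kappa}. This proves the claim for $f_0=e_1\Psi_1+e_2\Psi_2$.

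In $\lambda f_1=\partial_tw_0+\g^{j\alpha}\partial_jw_\alpha$, the terms with $\lambda^2$ and $\lambda^{3/2}$ cancel by~\eqref{null}. There remain $\lambda\mathsf G(\mathsf m,\mathsf m)\Psi_{11}$, and products of a factor of size $\lambda$ with one of $e_1$, $e_2$, $\partial\mathsf n$, $\partial\mathsf m$. The last two are combinations, with coefficients of size $1$, of
\[
\partial\g,\qquad\tilde p_y=\Gamma,\qquad\tilde p_t=\cD p+\cD\kappa_y-\mathsf V\Gamma .
\]
These have weight $\bo^2$, by Lemma~\ref{lem:front} and~\eqref{kappa}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Str}}
Let $P'$ be a smooth cut-off equal to $1$ on the support of $P$ and supported in $\mathcal C=\{\lambda/8\leq|\bm\xi|\leq8\lambda\}$. Let $P''$ be as in Lemma~\ref{lem:orth} and equal to $1$ for $\lambda/10\leq|\bm\xi|\leq10\lambda$. The standard commutator estimate and the spectral hypothesis give
\begin{equation}\label{comm}
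\|[P',\mathscr A]Y\|\lesssim\omega\|P''Y\| .
\end{equation}
Let $Y$ be a solution with $\|Y(0)\|=1$. Split the part of $Y(0)$ with spectrum in $\mathcal C$ according to whether $|\xi_1|\leq|\xi_2|$ or not. We treat the first piece $(v,v_1)$; for the second, exchange $y$ and $z$.

Put $w^0_\p=\Psi(\lambda^{1/2}(y-y_0),\lambda(z-z_0-p_0(y-y_0)))$. For $y_0=z_0=0$ its Fourier transform is $\hat w_{p_0}=\lambda^{-3/2}\hat\Psi(\lambda^{-1/2}(\xi_1+p_0\xi_2),\xi_2/\lambda)$. Since $|\hat\Psi|\gtrsim1$ on $[-1,1]\times[-8,8]$, we have $\mathcal N=\int_{-2}^2|\hat w_{p_0}|^2\dd p_0\simeq\lambda^{-7/2}$ on the spectrum of $(v,v_1)$. Define $F_0(\p)$ and $F_1(\p)$ by their Fourier transforms in $(y_0,z_0)$:
\[
\hat F_0=\overline{\hat w_{p_0}}\,\hat v/\mathcal N,\qquad\hat F_1=\overline{\hat w_{p_0}}\,\hat v_1/(\mathrm i\xi_2\mathcal N).
\]
Then $v=\int F_0w^0_\p\dd\p$, $v_1=\int F_1\partial_zw_\p^0\dd\p$ and $\|(F_0,F_1)\|_{L^2}\lesssim\lambda^{3/4}$. Let $\cH_\pm$ be the two values of $\cH$ at $(\g(0,y_0,z_0),p_0)$, so that $\cH_+-\cH_-\simeq1$. Solve
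\[
F_++F_-=F_0,\qquad\cH_+F_++\cH_-F_-=-F_1 .
\]
Let $E$ be the sum of $\int F_\pm Y_\p^\pm\dd\p$ over both signs and both pieces.

At $t=0$, the family $w-w^0$ has size $\epsilon$, and $w_0+\cH_\pm\partial_zw^0$ has size $\epsilon\lambda$, because $\lambda^{-1/2}\leq\epsilon$. Put $\mathcal R=P'Y-P'E$. Lemmas~\ref{lem:orth} and~\ref{lem:err} and~\eqref{comm} give
\[
\|\mathcal R(0)\|\lesssim\epsilon,\qquad\|(\partial_t-\mathscr A)\mathcal R\|\lesssim\bo^4 .
\]
Lemma~\ref{lem:disp} gives $\|\dd E\|_{L^4L^\infty}\lesssim\lambda^{3/4}$.

Let $C_*$ be the supremum of $\|P\,\dd Y\|_{L^4L^\infty}$ over all solutions with $\|Y(0)\|=1$. It is finite by Bernstein's inequality. Duhamel's formula and~\eqref{small} give $\|P\,\dd\mathcal R\|_{L^4L^\infty}\lesssim\epsilon C_*$. Since $PY=PE+P\mathcal R$, we get $C_*\lesssim\lambda^{3/4}+\epsilon C_*$. Fixing $\epsilon$ small completes the proof. \qed

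\section{Construction of the solution}\label{s:con}
Fix $s_0$ with $\max\{s_n,s-1\}<s_0<s$. Put
\[
(r,\nu)=(4,\tfrac12)\ \text{ if }n=1,\qquad(r,\nu)=(4,\tfrac34)\ \text{ if }n=2,\qquad\nu=\tfrac n2-\tfrac2{3r}\ \text{ if }n\geq3,
\]
where in the last case $r>2$ is so close to $2$ that $1+\nu<s_0$. In all cases $\nu\geq\max\{\frac12,\frac{n-1}2\}$. Fix $0<\delta<\min\{\frac12,s_0-1-\nu\}$. We apply Section~\ref{s:op} with $s_0$ in place of $s$, to $H^{s_0}$-solutions on $[0,T]$, $T\leq1$, that satisfy
\begin{equation}\label{boot}
\|U\|_{s_0}+\|b\|_{W^{m+2,\infty}}\leq M,\qquad H_1,H_2,\mathfrak a\geq c_0,\qquad\omega=1+|\partial\zeta|_\delta\in L^r(0,T).
\end{equation}
Constants depend on $M$ and $c_0$, but not on the norm of $\omega$.

\subsection{Dyadic estimates}
Let $\Box_\lambda$ be the operator~\eqref{box} with coefficients $\g_\lambda=S_{\lambda/256}\g$. Since $\g$ is bounded in $C^{1/2}$, there is $\lambda_0$ such that the $\g_\lambda$, $\lambda\geq\lambda_0$, take their values in a fixed compact set $\mathscr K$ as in Section~\ref{s:Str}.

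\begin{lemma}\label{lem:dy}
There is $\epsilon_1>0$ such that the following holds if $T^{1/2-1/r}\|\omega\|_{L^r}\leq\epsilon_1$ and $\lambda\geq\lambda_0$. If $\Box_\lambda v=f+f'$, where $v$ and $f'$ have spectra in $\{\lambda/2\leq|\bm\xi|\leq2\lambda\}$, then
\[
\|\partial v\|_{L^\infty L^2}+\lambda^{-\nu}\|\partial v\|_{L^rL^\infty}\lesssim\|\partial v(0)\|_{L^2}+\|f\|_{L^1L^2}+\lambda^\nu\|f'\|_{L^{r'}L^1}.
\]
\end{lemma}

\begin{proof}[{\bf Proof}.]
By~\eqref{e2}, $|\partial\g|\lesssim\omega$, and $\|\omega\|_{L^2}\leq\epsilon_1$. We first show that solutions of the homogeneous system associated with $\Box_\lambda$ satisfy
\begin{equation}\label{hom}
\|P\,\dd Y\|_{L^rL^\infty}\lesssim\lambda^\nu\|Y(t_0)\| .
\end{equation}
For $n=1$ this is Bernstein's inequality.

For $n\geq3$ we use the estimate of Tataru~\cite{Tat} for coefficients with one derivative in $L^1L^\infty$, which loses $\frac1{3r}$ derivatives. Combined with Bernstein's inequality it reads as follows: if $T\leq1$, $\|\partial\g_\lambda\|_{L^1L^\infty}\leq1$, $r>2$, and $v$ has spectrum in $|\bm\xi|\simeq\lambda$, then
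\[
\|v\|_{L^rL^\infty}\lesssim\lambda^{\frac n2-\frac2{3r}-1}\bigl(\|\partial v\|_{L^\infty L^2}+\|\Box_\lambda v\|_{L^1L^2}\bigr).
\]
We apply it to the components $v$ of $P\,\dd Y$, for which $\|\Box_\lambda v\|_{L^2}\lesssim\lambda\omega\|Y\|$.

For $n=2$ we verify~\eqref{hyp}, with a constant multiple of $\omega$. By~\eqref{WE}, \eqref{e2} and the chain rule,
\[
\Delta\g=c^{l\alpha}\partial_l\partial_\alpha\zeta+\tilde Q,\qquad|\tilde Q|_\delta\lesssim\omega^2,
\]
with new coefficients $c$. Put $K_\mu=P_\mu\Delta^{-1}\nabla^2$ and $Z=\sum_{2\leq\mu\leq\lambda/256}K_\mu\zeta$. Then $|\partial Z|\lesssim\omega$. If $k_\mu$ is the kernel of $K_\mu$, then
\[
[K_\mu,c]\partial_lf(\bm x)=-\int\partial_{x'_l}\bigl\{k_\mu(\bm x-\bm x')(c(\bm x')-c(\bm x))\bigr\}\,(f(\bm x')-f(\bm x))\,\dd\bm x' ,
\]
which is $O(\mu^{-\delta}\|\nabla c\|_{L^\infty}|f|_\delta)$. Apply $K_\mu$ to the equations for $\Delta\g$ and $\Box\zeta$, and sum over $\mu$. This gives
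\[
\partial_j\partial_k\g_\lambda=c^{l\alpha}\partial_l\partial_\alpha Z_{jk}+O(\omega^2),\qquad\Box Z=O(\omega^2),
\]
where $\partial_lZ_{jk}=\partial_jZ_{kl}$. Replacing $c$ by $S_{\lambda/256}c$ and $\Box$ by $\Box_\lambda$ costs $O(\lambda^{-1}\omega\cdot\lambda\omega)$. Proposition~\ref{prop:Str} now gives~\eqref{hom}.

Duhamel's formula treats $f$. For a source $(0,f')$ we have $|\mathscr E_t((0,f'),\tilde Y)|\lesssim\|f'\|_{L^1}\|P\,\dd\tilde Y\|_{L^\infty}$. So~\eqref{energy} and~\eqref{hom} bound the solution with zero data by $\lambda^\nu\|f'\|_{L^{r'}L^1}$ in the energy norm. Composing with~\eqref{hom} bounds in $L^rL^\infty$ the Duhamel integral taken over the whole of $[0,T]$. As $r'<r$, the Christ--Kiselev lemma~\cite{CK} gives the same bound for the retarded integral.
\end{proof}

We shall use the identity
\begin{equation}\label{para}
\Box_\lambda P_\lambda v=P_\lambda\Box v+[\g_\lambda,P_\lambda]\nabla\partial v-P_\lambda\bigl((\g-\g_\lambda)\nabla\partial v\bigr).
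\end{equation}
The commutator is bounded in $L^2$ by $C\omega\sum_{\mu\simeq\lambda}\|P_\mu\partial v\|_{L^2}$.

\subsection{Uniform bounds}
\begin{proposition}\label{prop:ap}
There are $T_1,C>0$ such that, if~\eqref{boot} holds with $T\leq T_1$, then $\|\omega\|_{L^r}\leq C$ and Lemma~\ref{lem:dy} applies. If moreover $U$ is an $H^\sigma$-solution with $s_0\leq\sigma\leq m$, then $\sup_t\|V\|_{\sigma-1}\leq C(1+\|\partial\zeta(0)\|_{\sigma-1})$.
\end{proposition}

\begin{proof}[{\bf Proof}.]
For $v=\zeta$, the last term of~\eqref{para} is bounded in $L^2$ by
\[
C\sum_{\mu\gtrsim\lambda}\bigl(\omega\mu\|P_\mu\g^\sharp\|_{L^2}+\mu^{-m}\|\partial\zeta\|_{L^2}\bigr).
\]
Since $0<\sigma-1<m$, this and~\eqref{e3} give
\[
\Bigl(\sum_{\lambda\geq\lambda_0}\lambda^{2\sigma-2}\|\Box_\lambda P_\lambda\zeta\|_{L^2}^2\Bigr)^{1/2}\lesssim\omega^2\|V\|_{\sigma-1}.
\]
Suppose that Lemma~\ref{lem:dy} applies on a subinterval $[0,T']$. Take $\sigma=s_0$ and use~\eqref{e1} and $\delta+\nu<s_0-1$. This gives $\|\omega\|_{L^r(0,T')}\leq C$. If $CT_1^{1/2-1/r}<\epsilon_1$, a continuity argument in $T'$ shows that the lemma applies on $[0,T]$.

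For general $\sigma$, the lemma and~\eqref{e3} give
\[
\|V(t)\|_{\sigma-1}\lesssim1+\|\partial\zeta(0)\|_{\sigma-1}+\int_0^t\omega^2\|V\|_{\sigma-1}\dd t' ,
\]
and Gronwall's inequality concludes.
\end{proof}

We estimate differences in $H^{1/2}$, the level also used in~\cite{AIT}.

\begin{proposition}\label{prop:diff}
There are $T_2,C>0$ such that two solutions satisfying~\eqref{boot}, with the same $b$ and $T\leq T_2$, obey $\sup_t\|U-\tilde U\|_{1/2}\leq C\|U(0)-\tilde U(0)\|_{1/2}$.
\end{proposition}

\begin{proof}[{\bf Proof}.]
Denote differences by dots, and let $\omega$ be the sum of the two control functions. Put $\|f\|_{[\tau]}=\|f\|_\tau+|f|_{\tau-\nu}$ and
\[
\mathcal M=\sup_t\bigl(\|\partial\dot\zeta\|_{-1/2}+\|\dot U\|_{-1/2}\bigr)+\|\partial\dot\zeta\|_{L^rC^{-1/2-\nu}}<\infty .
\]

\emph{Elliptic part.} From~\eqref{lap} and~\eqref{prod} we get $\|\Delta\dot{\bm\phi}\|_{-1/2}\lesssim\|\partial\dot\zeta\|_{-1/2}+\|\dot U\|_0$. By interpolation and~\eqref{GLip},
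\[
\|\dot V\|_{-1/2}\lesssim\|\dot U\|_{1/2}\lesssim\mathcal M .
\]
Since $\nu\geq\frac{n-1}2$, we have $\|f\|_{[\tau]}\lesssim\|f\|_{\tau+1/2}$. For a coefficient $q$ and $\tau=\pm\frac12$, we have $\|qf-T_qf\|_{\tau+1/2}\lesssim\|f\|_\tau$. Hence coefficients are multipliers for the norms $\|\cdot\|_{[\pm1/2]}$. By~\eqref{prod}, $\|\dot c\,\partial\tilde\zeta\|_0+\|\dot Q\|_{-1}\lesssim\mathcal M$. The elliptic equation in~\eqref{WE} now gives
\[
\mathsf D(t):=\|\dot V\|_{[-1/2]}\lesssim\|\partial\dot\zeta\|_{[-1/2]}+\mathcal M,\qquad\text{so}\qquad\|\mathsf D\|_{L^r}\lesssim\mathcal M .
\]

\emph{Hyperbolic part.} We use~\eqref{para} for $v=\dot\zeta$, where $\Box\dot\zeta=\dot Q-\dot\g\nabla\partial\tilde\zeta$. Several terms are directly bounded in $H^{-1/2}$, or in the corresponding $\ell^2$ sum over $\lambda$, by $C\omega\mathsf D$. These are the commutator, the contribution of $\g^\flat$, and the terms of $\dot Q$ of the forms $\beta q\dot V$, $\beta\dot qV$ and $\beta\dot qVV$. With $\tau_0=\nu+\delta$, three products remain:
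\[
(\beta qV)\,\dot V,\qquad(\nabla\partial\tilde\zeta)\,\dot\g,\qquad\bigl((1-S_{\lambda/256})\g^\sharp\bigr)\,\nabla\partial\dot\zeta .
\]
Their factors lie in the spaces $[\tau_1]$ and $[\tau_2]$, where $(\tau_1,\tau_2)$ is respectively
\[
(\tau_0,-\tfrac12),\qquad(\tau_0-1,\tfrac12),\qquad(\tau_0+1,-\tfrac32).
\]
The first factor has norm $\lesssim\omega$, and its Sobolev norm is $\lesssim1$. The second has norm $\lesssim\mathsf D$, and its Sobolev norm is $\lesssim\mathcal M$. In each case $\tau_1+\tau_2=\nu+\delta-\frac12>0$.

Decompose $P_\lambda$ of each product. When one factor has frequency $\simeq\lambda$ and the other $\lesssim\lambda$, we put the former in $L^2$ and the latter in $L^\infty$. If the latter has index at most $\nu$, the result is $O(\lambda^{1/2-\delta/2}\omega\mathsf D)$. Its index exceeds $\nu$ only for the factor $\beta qV$, since $\g^\sharp$ does not occur at frequencies $\ll\lambda$. In that case the result is $O(\omega\sum_{\mu\simeq\lambda}\|P_\mu\dot V\|_{L^2})$. When both factors have frequency $\mu\gg\lambda$, we put both in $L^2$. The sum $f'_\lambda$ of these last terms satisfies
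\[
\|f_\lambda'\|_{L^1}\lesssim\lambda^{1/2-\nu-\delta}\mathcal M .
\]
Thus $\Box_\lambda P_\lambda\dot\zeta=f_\lambda+f_\lambda'$ with $\sum_\lambda\lambda^{-1}\|f_\lambda\|_{L^2}^2\lesssim\omega^2\mathsf D^2$.

Multiply the estimate of Lemma~\ref{lem:dy} by $\lambda^{-1/2}$ and sum in $\ell^2$. The frequencies below $\lambda_0$ of $\partial\dot\zeta$ are controlled by $\|\dot U\|_{-1/2}$, and $\|\partial_t\dot U\|_{-1/2}\lesssim\mathcal M$. We obtain $\mathcal M\lesssim\|\dot U(0)\|_{1/2}+T^{1-2/r}\mathcal M$, which proves the claim for small $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:WP}}
\emph{Uniqueness.} This follows from Proposition~\ref{prop:diff}, applied with $\delta$ as small as needed, on successive short intervals.

\emph{Data in $H^m$.} Let $U_{(0)}\in H^m$ satisfy~\eqref{data}, and take the solution of Theorem~\ref{th:DI}. As long as $t\leq T_1$ and~\eqref{boot} holds with the constants $M_0+1$ and $c_0/2$, Proposition~\ref{prop:ap} gives
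\begin{equation}\label{tame}
\|U\|_s+\|\partial_tU\|_{s-1}+\|\omega\|_{L^r}\leq C,\qquad\|U\|_m\leq C(1+\|\partial\zeta(0)\|_{m-1}).
\end{equation}
By interpolation $\|U(t)-U_{(0)}\|_{s_0}\leq Ct^{s-s_0}$. By Lemma~\ref{lem:G}, $H_1$, $H_2$ and $\mathfrak a$ also change by $O(t^{s-s_0})$ in $L^\infty$. Hence~\eqref{boot} persists up to a time $T\leq T_2$ that depends only on $M_0$ and $c_0$. By~\eqref{tame} and Theorem~\ref{th:DI}, the solution continues in $H^m$ up to $T$. This proves (ii).

\emph{General data.} We use frequency envelopes, as in~\cite{ABITZ}. Let $(\zeta,\eta)\in H^s\times\Z^s$ represent $U_{(0)}$, and let $U^j_{(0)}\in H^m$ be the admissible state represented by $S_{2^j}(\zeta,\eta)$. By~\eqref{param} in $H^{s_0}$, there is $j_0=j_0(M_0,c_0)$ such that for $j\geq j_0$ these states satisfy~\eqref{data} with the constants $CM_0$ and $c_0/2$. The corresponding solutions $U^j$ thus exist on a common interval $[0,T]$. Fix $0<\epsilon<m-s$ and define an $\ell^2$ sequence by
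\[
\varepsilon_j=2^{-\epsilon j}+\sum_{i\geq0}2^{-\epsilon|i-j|}\|P_{2^i}(\zeta,\eta)\|_{H^s\times\Z^s}.
\]
By~\eqref{tame}, \eqref{param} and Proposition~\ref{prop:diff}, uniformly on $[0,T]$,
\[
\|U^j\|_m\lesssim2^{j(m-s)}\varepsilon_j,\qquad\|U^{j+1}-U^j\|_{1/2}\lesssim2^{-j(s-1/2)}\varepsilon_j .
\]
Therefore $\|P_{2^i}(U^{j+1}-U^j)\|_s\lesssim2^{-\epsilon'|i-j|}\varepsilon_j$ for some $\epsilon'>0$. So $U^j$ converges in $C([0,T];H^s)$ to a limit $U$, and
\begin{equation}\label{tail}
\sup_t\|U-U^j\|_s^2\lesssim\sum_{i\geq j}\varepsilon_i^2 .
\end{equation}
By Lemma~\ref{lem:G}, $\partial_tU^j$ converges in $C([0,T];H^{s-1})$. Thus $U$ is an $H^s$-solution, and it inherits the bounds in (i) and the Lipschitz bound in (iii).

\emph{Continuity.} If a sequence of data converges in $H^s$, its envelopes converge in $\ell^2$, so~\eqref{tail} tends to zero uniformly along the sequence. For fixed $j$, the solutions $U^j$ converge in $H^{1/2}$ and are bounded in $H^m$, so they converge in $H^s$. This proves (iii). \qed

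\section{Ill-posedness}\label{s:ill}
\subsection{Proof of Theorem~\ref{th:IP}}
The plan is to show that a solution bounded in $H^s$ must follow a solution of Burgers' equation up to its breaking time.

For constant $b$ we have $e=\frac12A\partial_j\bm\phi\cdot\partial_j\bm\phi+\frac12B\bm\phi\cdot\bm\phi+\frac12g_*\zeta^2$, where $B(\zeta)$ acts only on $\bm\phi'$ and is positive there. We underline values at $\zeta=0$, and write $A_\zeta$, $\bm l_\zeta$ for derivatives in $\zeta$. Put
\[
\bm m(\zeta)=\int_0^\zeta\bm l,\qquad c_*^2=\frac{g_*}{\underline{\bm l}\cdot\underline A^{-1}\underline{\bm l}},\qquad\bm r=c_*\underline A^{-1}\underline{\bm l},\qquad
\beta_*=\frac{3c_*}{2g_*}\bigl(\underline A_\zeta\bm r\cdot\bm r-c_*\underline{\bm l}_\zeta\cdot\bm r\bigr),
\]
so that $\underline A\bm r\cdot\bm r=c_*\underline{\bm l}\cdot\bm r=g_*$. Since $\partial_{H_k}A_k=\bm l_k\bm l_k^{\rm T}$, differentiating $\bm l_k\cdot A_k^{-1}\bm l_k=1/(\alpha_kH_k)$ gives $2\partial_{H_k}\bm l_k\cdot A_k^{-1}\bm l_k=(\alpha_k^{-2}-\alpha_k^{-1})H_k^{-2}$. Therefore
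\[
\beta_*=\frac{3c_*^3}{4g_*}\Bigl(\frac{\rho_2(1+\alpha_2)}{\alpha_2^2(h_2-b)^2}-\frac{\rho_1(1+\alpha_1)}{\alpha_1^2h_1^2}\Bigr)\neq0 .
\]

\emph{Step 1: the data.} Let $f(\tau,\bm y)$ solve $f_\tau+\beta_*ff_{y_1}=0$ with $f(0)=f_0\in C_0^\infty(\R^n)$, and let $\tau_*$ be its breaking time. We choose $f_0$ such that $\int f_0\dd y_1=0$, the norm $\||\partial_{y_1}|^sf_0\|_{L^2}$ is as small as we please, and
\begin{equation}\label{break}
\|f_{y_1}(\tau)\|_{L^2}^2=\int\frac{(\partial_{y_1}f_0)^2}{1+\tau\beta_*\partial_{y_1}f_0}\dd\bm y\to\infty\qquad\text{as }\tau\uparrow\tau_* .
\end{equation}
For $n=1$, \eqref{break} holds for every $f_0\neq0$, because at $\tau_*$ the denominator has a zero of order at least two. For $n=2$, multiply such a profile by a cut-off in $y_2$ with values in $[0,1]$ that equals $1$ on an interval.

If $n=1$ and $s=\frac32$ we also require $\tau_*<1/R$. For this take $f_0=-\beta_*J^{-2/3}\sum_{j=1}^J2^{-j}\chi(2^jy)$ with $J$ large, where $\chi\in C_0^\infty$ is odd and $\chi'(0)=1$. Its $\dot H^{3/2}$ norm is $O(J^{-1/6})$, while $\tau_*\lesssim J^{-1/3}$.

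For large $\lambda$ put $\Lambda=\lambda^{s_n-s}$ and $\varepsilon=\Lambda/\lambda$, and define
\[
\zeta_{(0)}=\varepsilon f_0(\lambda x_1,\lambda^{1/2}x_2),\qquad\eta_{(0)}=-c_*\partial_1\zeta_{(0)} .
\]
Everything involving $x_2$ is omitted when $n=1$. Since $s_n=\frac{n+5}4$, we have $\|\zeta_{(0)}\|_0=\lambda^{-s}\|f_0\|_{L^2}$, and $\|\zeta_{(0)}\|_s\to\||\partial_{y_1}|^sf_0\|_{L^2}$ as $\lambda\to\infty$. By Lemma~\ref{lem:ell}, the corresponding admissible state is smooth, with $\|U_{(0)}\|_s\leq1/R$ and $\|U_{(0)}\|_0\lesssim\lambda^{-s}$.

Suppose that for all large $\lambda$ there is an $H^s$-solution on $[0,1/R]$ with $\|U\|_s\leq R$. Fix $\tau_1<\tau_*$. We work on $[0,\tau_1/\Lambda]$, which lies in $[0,1/R]$ for large $\lambda$. Constants may depend on $f_0$, $R$ and $\tau_1$.

\emph{Step 2: conserved quantities.} By~\eqref{K}, the energy $\mathscr E=\int e$ and the momentum $\mathscr M=\int\bm m(\zeta)\cdot\partial_1\bm\phi$ are conserved; the regularity $U\in CH^1\cap C^1L^2$ justifies the computation. Near the rest state $\mathscr E\simeq\|U\|_0^2$. By interpolation and a continuity argument,
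\[
\|U\|_\sigma\lesssim\lambda^{\sigma-s}\quad(0\leq\sigma\leq s),\qquad\|U\|_{L^\infty}\lesssim\varkappa^2,\qquad\varkappa:=\lambda^{(n/2-s)/2}\to0 .
\]
The quadratic part of $\mathscr E-c_*\mathscr M$ is a positive definite form in
\[
\bm d=(\partial_1\bm\phi-\bm r\zeta,\ \partial_2\bm\phi,\ \bm\phi').
\]
At $t=0$ we have $L\bm\phi=-c_*\partial_1\bm m(\zeta_{(0)})$, so $\bm\phi$ minimizes $\mathscr E-c_*\mathscr M$ for the given $\zeta_{(0)}$. Comparing with the compactly supported function $\bm r\,\partial_1^{-1}\zeta_{(0)}$ gives $\mathscr E-c_*\mathscr M\lesssim\varepsilon\lambda^{-2s}$. As $\varepsilon\leq\varkappa^2$, we get at all times
\begin{equation}\label{pol}
\|\bm d\|_0\lesssim\varkappa\lambda^{-s},\qquad g_*\|\zeta\|_0^2=\mathscr E+O(\varkappa\lambda^{-2s}).
\end{equation}

\emph{Step 3: the nonlocal term.} Put $\bm D=\bm G'+c_*\bm r'\zeta$, and take $\sigma\in(1,s)$ close to $1$. Let $\bm G^{\rm lin}$ be the linear part of $\bm G(U)$ at $U=0$. Then $\bm G^{\rm lin}+c_*\bm r\zeta$ solves~\eqref{saddle} at the rest state, with $\bm f=c_*\underline B\bm r\zeta$ and with zero right side in the second equation. By Lemmas~\ref{lem:ell} and~\ref{lem:G},
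\[
\|\bm D\|_\sigma\lesssim\|\zeta\|_0+\|U\|_\sigma^2\lesssim\lambda^{-s}+\lambda^{2\sigma-2s}.
\]
Since $s>\frac54$, this is $o(\varepsilon)$ if $n=2$. It is $o(\lambda^{1/4}\varepsilon)$ if $n=1$, and then $\varkappa\leq\lambda^{-3/8}$ and $H^\sigma\subset C^{1/2}$. In both cases,
\begin{equation}\label{D}
\varkappa\|\bm D\|_{L^\infty}=o(\varepsilon),\qquad\bm D(\bm x)-\bm D(\bm x')=o(\varepsilon)\quad\text{for }|x_1-x_1'|\lesssim\lambda^{-1}.
\end{equation}

\emph{Step 4: comparison with Burgers' equation.} Put
\[
\vartheta=\frac{c_*}{2g_*}\bigl(\bm r\cdot\bm m(\zeta)+\underline{\bm l}\cdot\partial_1\bm\phi\bigr)=\zeta+O(|\bm d|+\zeta^2),\qquad\mathsf v=\frac{c_*}{2g_*}\,\underline{\bm l}_\zeta'\cdot\bm D .
\]
Add $\bm r\,\cdot$ the first equation of~\eqref{K} to $\partial_1$ of the second. In the nonlinear terms substitute $\partial_1\bm\phi=\bm r\zeta+O(|\bm d|)$ and $\bm G'=-c_*\bm r'\zeta+\bm D$. This gives
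\[
\partial_t\vartheta+\partial_1\Bigl((c_*+\mathsf v)\vartheta+\frac{\beta_*}2\vartheta^2+\mathcal F\Bigr)=\frac{c_*}{2g_*}\bm r\cdot\bigl(B\bm\phi-\partial_2(A\partial_2\bm\phi)\bigr),
\]
where $|\mathcal F|\lesssim(|U|+|\bm D|)(|\bm d|+|U|^2)$. By Peano's theorem there is $X(t)$ with $X'=c_*+\mathsf v(t,X,0)$ and $X(0)=0$. Put
\[
\bar f=\varepsilon f\bigl(\Lambda t,\lambda(x_1-X),\lambda^{1/2}x_2\bigr).
\]
Then $\partial_t\bar f=-(X'+\beta_*\bar f)\partial_1\bar f$, $\|\partial_1\bar f\|_{L^\infty}\lesssim\Lambda$ and $\|\partial_1\bar f\|_0\lesssim\lambda^{1-s}$. Testing the equation with $\bar f$ and using $\int\bar f^2\partial_1\bar f=0$, we find
\[
\frac{\dd}{\dd t}\int\vartheta\bar f=\frac{\beta_*}2\int(\vartheta-\bar f)^2\partial_1\bar f+\int\bigl((\mathsf v-\mathsf v(t,X,0))\vartheta+\mathcal F\bigr)\partial_1\bar f+\frac{c_*}{2g_*}\int\bm r\cdot(\bar fB\bm\phi+\partial_2\bar f\,A\partial_2\bm\phi).
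\]
The second integral and the term with $B$ are $o(\Lambda\lambda^{-2s})$, by~\eqref{pol} and~\eqref{D}. The last term occurs only for $n=2$, where $\Lambda\to\infty$. Its part with $A-\underline A$ is $O(\varepsilon\lambda^{1/2-2s})$. Since $\partial_1^{-1}\bar f$ has compact support, the rest is a constant times
\[
\int\partial_2^2\partial_1^{-1}\bar f\ \bm r\cdot\underline A\partial_1\bm\phi=O(\lambda^{-2s}).
\]
So this term is $o(\Lambda\lambda^{-2s})$ as well.

The norm $\|\bar f\|_0$ is constant, and by~\eqref{pol} so is $\|\vartheta\|_0^2$ up to $o(\lambda^{-2s})$. Consequently
\[
\|(\vartheta-\bar f)(t)\|_0^2\leq C\Lambda\int_0^t\|\vartheta-\bar f\|_0^2\dd t'+o(\lambda^{-2s}).
\]
Gronwall's inequality gives $\lambda^s\|\zeta-\bar f\|_0\to0$ at $t=\tau_1/\Lambda$.

In the variables $\bm y$, this says that $\zeta/\varepsilon$ tends to $f(\tau_1)$ in $L^2$. The $L^2$ norm of its $y_1$-derivative is
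\[
\lambda^{s-1}\|\partial_1\zeta\|_0\leq(\lambda^s\|\zeta\|_0)^{1-1/s}R^{1/s}.
\]
Hence $\|f_{y_1}(\tau_1)\|_{L^2}\leq\|f_0\|_{L^2}^{1-1/s}R^{1/s}$ for every $\tau_1<\tau_*$. This contradicts~\eqref{break}. \qed

\subsection{Proof of Theorem~\ref{th:KH}}
The argument is of Lax--Mizohata type; compare G.~M\'etivier~\cite{Met}. We identify admissible states with pairs $(\zeta,\eta)\in H^s\times\Z^s$. The set $\{\inf\mathfrak a<0\}$ is a countable union of open sets
\[
\mathscr U=\{\gamma(\bm x_0)\bm\xi_0\cdot\bm\xi_0<0\},\qquad|\bm\xi_0|=1,
\]
so it suffices to work in one of them. On $\mathscr U$ the numbers $\sigma_\pm=-\mathrm i\bm u(\bm x_0)\cdot\bm\xi_0\pm(-\gamma(\bm x_0)\bm\xi_0\cdot\bm\xi_0)^{1/2}$ depend continuously on the state. Let
\[
\chi_\lambda=\lambda^{n/4}\mathrm e^{\mathrm i\lambda\bm\xi_0\cdot\bm x}\chi(\lambda^{1/2}(\bm x-\bm x_0)),\qquad0\neq\hat\chi\in C_0^\infty .
\]

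Suppose that a state in $\mathscr U$ produces an $H^s$-solution, and put $k(t)=(\zeta(t),\chi_\lambda)_{L^2}$. The results of Section~\ref{s:op} do not use the stability condition. So $Q$ is bounded in $H^{s-3/2}$, and so is $(\g-T_\g)\nabla\partial\zeta$ by Bony's decomposition. Moreover $\g$ is $\frac12$-H\"older in $(t,\bm x)$, by~\eqref{e1} and interpolation. For $t\leq\lambda^{-1/2}$ and $\mu\simeq\lambda$ we thus have $\|(S_\mu\g(t)-\g(0,\bm x_0))\chi_\lambda\|_{L^2}\lesssim\lambda^{-1/4}$. Testing $\Box\zeta=Q$ with $\chi_\lambda$ gives
\[
(\partial_t-\lambda\sigma_+)(\partial_t-\lambda\sigma_-)k=O(\lambda^{7/4-s}),\qquad(\partial_t-\lambda\sigma_-)k=O(\lambda^{1-s}).
\]
Since $\operatorname{Re}\sigma_+>0$, integration backward from $t=\lambda^{-1/2}$ shows that the initial state belongs, for some integer $K$, to the relatively closed set
\[
\mathscr F_K=\bigl\{(\zeta,\eta)\in\mathscr U:\ |(\eta-\lambda\sigma_-\zeta,\chi_\lambda)_{L^2}|\leq K\lambda^{3/4-s}\text{ for all }\lambda\geq K\bigr\}.
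\]
Pairs $(\zeta,\eta)$ with compact spectrum are dense in $\mathscr U$. For such a pair, $(\zeta,\eta+\lambda^{7/8-s}\operatorname{Re}\chi_\lambda)$ tends to $(\zeta,\eta)$ as $\lambda\to\infty$, and it lies outside $\mathscr F_K$ for large $\lambda$. Each $\mathscr F_K$ is therefore nowhere dense, and Baire's theorem completes the proof. \qed

\end{document}
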